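\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Removable sets for viscosity supersolutions of nonlinear elliptic equations: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$, let $E\subset\Omega$, and let $u$ be a lower semicontinuous (LSC) function satisfying
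\begin{equation}\label{main}
F(x,u,\nabla u,\nabla^2u)\le 0\quad\mbox{in the viscosity sense}
\end{equation}
outside $E$. Caffarelli, Li and Nirenberg \cite{CLN3} gave conditions on $u$ and $E$ which force (\ref{main}) to hold in all of $\Omega$, whatever the degenerate elliptic operator $F$ may be. Write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues of a symmetric matrix, and
$$
P_k(M):=\lambda_1(M)+\dots+\lambda_k(M).
$$
Their conditions are the following.
\begin{itemize}
\item[(A)] $E$ is a point or a smooth closed submanifold, and $u$ is lowerconical on $E$ (theorems 1.1 and 1.3 there).
\item[(B)] $E$ has Lebesgue measure zero, and $u$ satisfies a linear uniformly elliptic inequality in $\Omega$ (theorem 1.2).
\item[(C)] $E$ is a smooth closed submanifold of dimension $k-2$, $u$ is bounded below, and $P_k(\nabla^2u)\le0$ in $\Omega\setminus E$ (theorem 1.4 and corollary 1.1).
\end{itemize}
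Under (C) there is also a maximum principle, and a strong maximum principle: $u$ cannot touch a $C^2$ solution from above on $E$. Open Problem 1.1 of \cite{CLN1} asks for an extension of these two principles to more general $E$ when $3\le k<n$.

In this paper we determine exactly which sets $E$ may be allowed. There are three results.

First, suppose that $P_k(\nabla^2u)\le C$ in all of $\Omega$. Theorem \ref{thm2} states that (\ref{main}) extends across a Borel set $E$, for all such $u$ and all $F$, if and only if $E$ is \underline{$k$-null}. This means that $E$ has measure zero for the Hessian measure $\sigma_{n-k}(\nabla^2\theta)$ of every convex function $\theta$. Sets of zero $k$-dimensional Hausdorff measure are $k$-null, and so are purely $k$-unrectifiable Borel sets. The sufficiency is part of Theorem \ref{thm1}, which contains both (A) and (B).

Second, suppose that $E$ is closed, that $u$ is bounded below, and that $P_k(\nabla^2u)\le C$ is known only outside $E$, as in (C). Theorem \ref{thm3} states that (\ref{main}) extends across $E$, for all such $u$ and all $F$, if and only if $E$ is \underline{$k$-polar}. This means that, locally, some $\psi\not\equiv-\infty$ with $P_k(\nabla^2\psi)\ge0$ equals $-\infty$ on $E$. The same condition is necessary and sufficient for the maximum principle, and for the strong maximum principle. This answers the problem in \cite{CLN1}.

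Third, we find how large such a set can be. By Theorem \ref{thm4}, the largest Hausdorff dimension of a $k$-polar set, $2\le k\le n$, is exactly
$$
\frac{n(k-2)}{k}.
$$
For $3\le k<n$ this exceeds the dimension $k-2$ in (C).

The closest earlier results are those of Harvey and Lawson \cite{HL}, Amendola, Galise and Vitolo \cite{AGV}, and Galise and Vitolo \cite{GV}. They prove removability, and maximum principles, for closed sets of zero Riesz $(k-2)$-capacity; \cite{HL} treats more generally the polar sets of functions which are smooth outside $E$. In these results $F$ has to satisfy a monotonicity or structure condition adapted to the polar function. Here $F$ is arbitrary, and Theorem \ref{thm4} shows that zero Riesz capacity is not necessary when $3\le k<n$. A statement of type (B) for plurisubharmonic functions is in Dinew and Dinew \cite{DD}. A geometric relative of Theorem \ref{thm1} is the Lusin (N) property proved by Santilli \cite{Sa} for the normal bundles of sets of bounded mean curvature.

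We use two main ingredients. As in Jensen's lemma \cite{Je}, we tilt a test function by linear functions. Bounds on $u$ then give a lower bound for the rank of the Hessian of a Legendre transform; this replaces the strengthened Hopf Lemma used in \cite{CLN3}. The other ingredient is an inequality of Chern--Levine--Nirenberg type \cite{Ch}, Lemma \ref{integral}, which pairs functions satisfying $P_k(\nabla^2\psi)\ge 0$ with Hessian measures. It enters the proofs of all three results.

Section 1 contains the sufficient condition, and section 2 its converse. Section 3 treats supersolutions defined outside a closed set. In section 4 we estimate the size of polar sets.

\section{Removable singularities for viscosity supersolutions}

\subsection{A sufficient condition}

Throughout, $1\le k\le n$. We write $|A|$ for Lebesgue measure, $\cH^k$ for Hausdorff measure, and $\sigma_j(M)$ for the $j$-th elementary symmetric function of the eigenvalues of $M$, with $\sigma_0=1$. Since $P_k(M)$ is the least trace of $M$ on a $k$-dimensional subspace, $P_k(M+N)\ge P_k(M)+P_k(N)$.

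LSC functions take values in $(-\infty,\infty]$. Let $Ju(x)$ be the set of pairs $(\nabla\varphi(x),\nabla^2\varphi(x))$, where $\varphi\in C^2$ touches $u$ from below at $x$; that is, $\varphi\le u$ near $x$ and $\varphi(x)=u(x)$. We say that $F[u]\le0$ at $x$ if $F(x,u(x),p,M)\le0$ for all $(p,M)\in Ju(x)$. All differential inequalities for LSC functions are meant in this sense, at each point of the set in question.

\begin{definition}
A set $E\subset\Omega$ is removable for $u\in LSC(\Omega)$ if, for every real valued lower semicontinuous $F(x,s,p,M)$, the inequality $F[u]\le0$ in $\Omega\setminus E$ implies $F[u]\le0$ in $\Omega$.
\end{definition}

No ellipticity is required, and an upper semicontinuous right hand side $f(x)$ may be absorbed in $F$.

We recall some facts about a convex function $\theta$. It has a second order Taylor expansion almost everywhere (Alexandrov), and
\begin{equation}\label{MA}
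\int_A\det\nabla^2\theta\le|\partial\theta(A)|
\end{equation}
for measurable $A$; see \cite[\S4]{Mc}. The Hessian measures $\mu_j[\theta]$ are the nonnegative Radon measures determined by
\begin{equation}\label{steiner}
|\{x+tq\ :\ x\in A,\ q\in\partial\theta(x)\}|=\sum_{j=0}^nt^j\mu_j[\theta](A),\qquad t>0,
\end{equation}
for Borel sets $A$. They equal $\sigma_j(\nabla^2\theta)\,dx$ for smooth $\theta$, and are weakly continuous under locally uniform convergence of $\theta$; see \cite{CH,TW}.

\begin{definition}
A Borel set $A\subset\R^n$ is $k$-null if $\mu_{n-k}[\theta](A)=0$ for every convex $\theta:\R^n\to\R$. Subsets of such sets are also called $k$-null.
\end{definition}

Since $\mu_{n-k}[\theta+|x|^2/2]=\sum_{j\le n-k}\binom{n-j}{k}\mu_j[\theta]$, such an $A$ has $\mu_j[\theta](A)=0$ for all $j\le n-k$. By (\ref{steiner}), a bounded Borel set $A$ is therefore $k$-null if and only if, for every convex $\theta$,
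\begin{equation}\label{growth}
|\{q+sx\ :\ x\in A,\ q\in\partial\theta(x)\}|=O(s^{k-1})\quad\mbox{as }s\to\infty .
\end{equation}
The $n$-null sets are the sets of Lebesgue measure zero.

\begin{definition}
Let $u\in LSC(\Omega)$ and $x\in\Omega$.

We say that $u$ is $k$-bounded at $x$ if, for every $(p,M)\in Ju(x)$,
$$
\sup\{\lambda_k(N)\ :\ (p,N)\in Ju(x),\ N\ge M\}<\infty .
$$

If $x$ lies on a submanifold $S$, we say that $u$ is lowerconical along $S$ at $x$ if there are no smooth $\varphi$ and $\epsilon>0$ such that $u\ge\varphi+\epsilon\dist(\cdot,S)$ near $x$, with equality at $x$.
\end{definition}

The second notion is the local form of definition 1.1 in \cite{CLN3}.

\begin{thm}\label{thm1}
Let $\Omega$ be open, $u\in LSC(\Omega)$, and $E=\bigcup_{j=1}^\infty E_j\subset\Omega$. Assume that each $E_j$ satisfies one of the following.
\begin{itemize}
\item[(a)] $E_j$ lies in a $C^2$ submanifold of dimension at most $n-1$, along which $u$ is lowerconical at every point of $E_j$.
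\item[(b)] For some $k=k_j$, the set $E_j$ is $k$-null and $u$ is $k$-bounded at every point of $E_j$.
\end{itemize}
Then $E$ is removable for $u$.
\end{thm}

\begin{rem}\label{rem1}\rm
If $P_k(\nabla^2u)\le C$ at $x$, then $u$ is $k$-bounded at $x$, because then $\lambda_k(N)\le C-(k-1)\lambda_1(M)$. The same is true if
$$
a_{ij}\partial_{ij}u+b_i\partial_iu+cu\le C\quad\mbox{at }x,\qquad a=(a_{ij})\ge0,\quad \mbox{rank}\,a\ge k .
$$
Indeed, the range of $a$ contains a unit vector $e$ with $Ne\cdot e\ge\lambda_k(N)$, and $\tr(a(N-M))\ge a_0(N-M)e\cdot e$, where $a_0$ is the least positive eigenvalue of $a$. Thus (B) needs neither uniform ellipticity nor bounded coefficients, and the linear inequality is needed only at points of $E$.
\end{rem}

\begin{exam}\rm
Let $n=1$, let $u'$ be the Cantor function, and let $E$ be the Cantor set. Then $u\in C^1$ is lowerconical at each point, and $u''=0$ outside $E$, but $u''\le0$ fails in $(0,1)$. So countability cannot be dropped in (a), nor $k$-boundedness in (b).
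\end{exam}

\pf{Theorem \ref{thm1}}
Let $F[u]\le0$ in $\Omega\setminus E$. Take a point of $E$, say $0$, and $(p,M)\in Ju(0)$. Fix $\delta>0$ and set
$$
\varphi(x)=u(0)+p\cdot x+\tfrac12(M-3\delta I)x\cdot x,\qquad w=u-\varphi .
$$
Then $w(0)=0$, and $w\ge\delta|x|^2$ on the closure of a small ball $B=B_\rho(0)$. Let
$$
w^*(q)=\max_{x\in\overline B}\,(q\cdot x-w(x)),
$$
a finite convex function. Call $x$ a contact point for $q$ if the maximum is attained at $x$. In that case $x\in\partial w^*(q)$ and
\begin{equation}\label{contact}
\delta|x|^2\le w(x)\le q\cdot x .
\end{equation}
We consider only $|q|<\min(1,\delta\rho)$. Then all contact points lie in $B$, and $(\nabla\varphi(x)+q,M-3\delta I)\in Ju(x)$.

\medskip
\noindent{\bf Claim.} For each $j$, the set of $q$ having a contact point in $E_j$ has measure zero.
\medskip

Given the Claim, there are $q_i\to0$ with contact points $x_i\notin E$. By (\ref{contact}), $x_i\to0$ and $u(x_i)\to u(0)$. We have
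$$
F(x_i,u(x_i),\nabla\varphi(x_i)+q_i,M-3\delta I)\le0 .
$$
Letting $i\to\infty$, and then $\delta\to0$, gives $F(0,u(0),p,M)\le0$, as required.

\pf{the Claim in case (b)}
Suppose that $w^*$ has a second order expansion at $q$, with Hessian $H\ge0$. Then $x=\nabla w^*(q)$ is the only contact point. For $\epsilon>0$ and $x'$ near $x$, put $h=(H+\epsilon I)^{-1}(x'-x)$. Then
\begin{align*}
w(x')&\ge(q+h)\cdot x'-w^*(q+h)\\
&\ge w(x)+q\cdot(x'-x)+h\cdot(x'-x)-\tfrac12(H+\epsilon I)h\cdot h\\
&=w(x)+q\cdot(x'-x)+\tfrac12(H+\epsilon I)^{-1}(x'-x)\cdot(x'-x).
\end{align*}
Hence $(\nabla\varphi(x)+q,\ M-3\delta I+(H+\epsilon I)^{-1})\in Ju(x)$ for every $\epsilon>0$. If $H$ has rank less than $k$, then $\lambda_k((H+\epsilon I)^{-1})=1/\epsilon$, and $u$ is not $k$-bounded at $x$. So $x\in E_j$ forces $\sigma_k(H)>0$.

Let $A$ be a bounded $k$-null Borel set containing $E_j\cap B$. Let $Q$ be the set of $|q|<1$ at which $w^*$ has a second order expansion, $\nabla w^*(q)\in A$, and $\sigma_k(\nabla^2w^*(q))>0$. It remains to show that $|Q|=0$. The convex function $\theta(x)=\max_{|q|\le1}(q\cdot x-w^*(q))$ satisfies $q\in\partial\theta(\nabla w^*(q))$ for $q\in Q$. By (\ref{MA}), applied to $|q|^2/2+sw^*$, and by (\ref{growth}),
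$$
s^k\int_Q\sigma_k(\nabla^2w^*)\le\int_Q\det(I+s\nabla^2w^*)\le|\{q+s\nabla w^*(q):q\in Q\}|=O(s^{k-1}).
$$
Letting $s\to\infty$, we find $|Q|=0$.

\pf{the Claim in case (a)}
Let $S$ be the submanifold and $d$ its dimension. Cover $S$ by countably many compact pieces $S'$, each of which is, after a rotation, the graph $z=g(y)$ over a closed ball. Here $x=(y,z)\in\R^d\times\R^{n-d}$, and $g$ is $C^2$, with graph in $S$, on a larger ball. It suffices to treat one piece.

The pairs $(x,q)$, with $|q|\le1$ and $x\in S'$ a contact point for $q$, form a compact set. For such a pair write $q=(q',q'')$ and $\tau=q'+\nabla g(y)^Tq''$. For any two of them, the monotonicity of $\partial w^*$ and Taylor's formula give
$$
0\le(q_1-q_2)\cdot(x_1-x_2)\le(\tau_1-\tau_2)\cdot(y_1-y_2)+L|y_1-y_2|^2,
$$
with $L$ depending only on $g$. Put $\xi=\tau+(L+1)y$. It follows that $|y_1-y_2|\le|\xi_1-\xi_2|$. Thus $\xi$ determines $x$ and $\tau$, and $q$ is a Lipschitz function on the compact set $Z\subset\R^n$ of all the resulting points $(\xi,q'')$.

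Let $Z_\xi=\{q'':(\xi,q'')\in Z\}$, and suppose that $\xi$ determines a point $x\in E_j\cap B$. For $q''\in Z_\xi$ and $x'=(y',z')\in B$,
$$
w(x')\ge w(x)+\tau\cdot(y'-y)+q''\cdot\big(z'-z-\nabla g(y)(y'-y)\big).
$$
This remains true for $q''$ in the convex hull of $Z_\xi$. If the hull contained a ball of radius $\epsilon$, we would have, near $x$,
$$
w(x')\ge\ell(x')-C|x'-x|^2+\epsilon\dist(x',S),
$$
with $\ell$ affine and $\ell(x)=w(x)$, contrary to (a). So $Z_\xi$ has measure zero in $\R^{n-d}$. By Fubini's theorem, the Borel set of $(\xi,q'')\in Z$ for which $Z_\xi$ has measure zero is a null set. Its Lipschitz image is also null, and contains all the $q$ in question. (If $d=0$, the variables $y,\tau,\xi$ are absent.)
\done

\subsection{The size of $k$-null sets}

Recall that $A$ is purely $k$-unrectifiable if it meets every Lipschitz image of $\R^k$ in a set of zero $\cH^k$ measure.

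\begin{prop}\label{size}
Every purely $k$-unrectifiable Borel set is $k$-null; in particular, so is every set with $\cH^k(A)=0$. Conversely, a $k$-null set meets every $k$-dimensional $C^2$ submanifold in a set of zero $\cH^k$ measure.
\end{prop}

\pf{Proposition \ref{size}}
We may assume that $A$ is bounded and Borel. Let $A$ be purely $k$-unrectifiable and $\theta$ convex. Every $\zeta\in\R^n$ is uniquely of the form $x+q$ with $q\in\partial\theta(x)$, and $x=X(\zeta)$ is Lipschitz. The set $X^{-1}(A)$ is bounded, and by the area formula the left side of (\ref{growth}) is at most
$$
\int_{X^{-1}(A)}|\det(I+(s-1)\nabla X)|\,d\zeta .
$$
So it is enough to see that $\nabla X$ has rank less than $k$ almost everywhere on $X^{-1}(A)$. If not, some $k$ of the partial derivatives of $X$ are independent on a subset of positive measure. By Fubini's theorem this happens on a subset $G\subset X^{-1}(A)$ of positive measure in a $k$-plane parallel to the corresponding axes. The area formula gives $\cH^k(X(G))>0$, a contradiction.

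For the converse we may take $k<n$ and $A\subset\{z=g(y)\}$, where $g\in C^2(\R^k;\R^{n-k})$ has bounded first and second derivatives. For large $L$ the function $\theta=|z-g(y)|+L|x|^2$ is convex. At a point $x$ of the graph, $\partial\theta(x)$ contains $q=2Lx+(-\nabla g(y)^Ta,a)$ for all $|a|\le1$. The map $(y,a)\mapsto x+tq$ is injective, and its Jacobian is at least $ct^{n-k}$ for small $t$. So (\ref{steiner}) is at least $c'\,t^{n-k}\cH^k(A)$, with $c'>0$. If $A$ is $k$-null it is $O(t^{n-k+1})$, and hence $\cH^k(A)=0$.
\done

We do not decide whether the last property in Proposition \ref{size} implies that a Borel set is $k$-null.

\section{A necessary and sufficient condition}

\begin{thm}\label{thm2}
For a Borel subset $E$ of a bounded domain $\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is $k$-null.
\item[(ii)] $E$ is removable for every $u\in LSC(\Omega)$ which satisfies $P_k(\nabla^2u)\le C$ in $\Omega$ for some constant $C$.
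\item[(iii)] If such a $u$ is bounded and $P_k(\nabla^2u)\le0$ in $\Omega\setminus E$, then $P_k(\nabla^2u)\le0$ in $\Omega$.
\end{itemize}
\end{thm}

Following \cite{HL}, a function $\psi$ is called $k$-plurisubharmonic ($k$-psh) if it satisfies $P_k(\nabla^2\psi)\ge0$. We use this in the following form: $\psi$ is subharmonic and locally integrable, and for every $k$-dimensional subspace $W$ the partial Laplacian $\Delta_W\psi$ is a nonnegative distribution. The standard radial mollifications $\psi^\epsilon$ are then smooth, satisfy $P_k(\nabla^2\psi^\epsilon)\ge0$, and decrease to $\psi$ as $\epsilon\downarrow0$. Being $k$-psh is a local property. It is preserved by sums, by maxima of two functions, and by decreasing limits which are not identically $-\infty$ on a component.

We shall use the elementary maximum principle: if $D$ is bounded, $u\in LSC(\overline D)$ and $P_k(\nabla^2u)\le0$ in $D$, then $u\ge\min_{\partial D}u$. It holds because $u-\epsilon|x|^2$ has no interior minimum.

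The proof of Theorem \ref{thm2} rests on two lemmas, which are proved after it.

\begin{lem}\label{integral}
Let $0<r<R$. Let $\theta$ be convex in $B_R$ with $|\theta|\le1$, and let $\psi\le0$ be smooth and $k$-psh in $B_R$. Then
$$
\int_{B_r}\big(|\psi|+P_k(\nabla^2\psi)\big)\,d\mu_{n-k}[\theta]\le C(n,r,R)\int_{B_R}|\psi|\,dx .
$$
\end{lem}

Let $K$ be a compact subset of $B=B_R(0)$. Among the functions $v\in C(\overline B)$ which are nonpositive and $k$-psh in $B$, consider the families
\begin{align*}
\cF_1&=\{v\ :\ v-|x|^2/2\mbox{ is $k$-psh in some neighborhood of }K\},\\
\cF_2&=\{v\ :\ v\le-1\mbox{ on }K\}.
\end{align*}

\begin{lem}\label{perron}
For $i=1,2$, the function $u_i=\sup_{v\in\cF_i}v$ is LSC on $\overline B$, and satisfies $a(|x|^2-R^2)\le u_i\le0$ for some $a>0$. Moreover,
$$
P_k(\nabla^2u_i)\le0\ \mbox{ in }B\setminus K,\qquad P_k(\nabla^2u_1)\le k\ \mbox{ in }B .
$$
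\end{lem}

\pf{Theorem \ref{thm2}}
That (i) implies (ii) follows from Theorem \ref{thm1} and Remark \ref{rem1}. Clearly (ii) implies (iii).

Assume (iii). Let $K\subset E$ be compact, let $B\supset\overline\Omega$, and form $u_1$. By Lemma \ref{perron} and (iii), $P_k(\nabla^2u_1)\le0$ in all of $B$. The maximum principle gives $u_1\equiv0$. The family $\cF_1$ is closed under maxima, so by compactness it contains, for each $\eta>0$, a function $v>-\eta$ on $\overline B$. For small $\epsilon$ we have $P_k(\nabla^2v^\epsilon)\ge k$ on $K$.

Let $\theta$ be convex on $\R^n$. Applying Lemma \ref{integral} to $v^\epsilon$ and a multiple of $\theta$, in a slightly smaller ball, we obtain $\mu_{n-k}[\theta](K)\le C\eta$, with $C$ independent of $\eta$. So $\mu_{n-k}[\theta](K)=0$, and (i) follows by inner regularity.
\done

\pf{Lemma \ref{integral}}
By mollification and weak continuity we may assume that $\theta$ is smooth. Let $T_j(N)$ be the matrix of derivatives of $\sigma_{j+1}$ at $N$. The rows of $T_j(\nabla^2\theta)$ are divergence free \cite{Re}. If $N\ge0$ is diagonal, with entries $\nu_i$, then $0\le T_j(N)\le\sigma_j(N)I$ and
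\begin{equation}\label{newton}
\tr(T_j(N)M)=\sum_{\#J=j}\Big(\prod_{i\in J}\nu_i\Big)\sum_{i\notin J}M_{ii}\ \ge\ \sigma_j(N)P_{n-j}(M).
\end{equation}
By rotation, these inequalities hold for all $N\ge0$. Put $m=n-k$, and fix $r<r_1<r_2<R$. We first show that
\begin{equation}\label{first}
\int_{B_{r_1}}|\psi|\,\sigma_m(\nabla^2\theta)\le C\int_{B_R}|\psi| .
\end{equation}

This is trivial for $m=0$. For $m\ge1$, choose $Q=a|x|^2-b$, $a>0$, with $Q\le-2$ in $B_{r_1}$ and $Q\ge2$ outside $B_{r_2}$. Choose a smooth convex $\gamma$ with $\gamma(t)=\max(t,0)$ for $|t|\ge1$, and set $\chi=\gamma(\theta-Q)\ge0$. Then $\chi=0$ outside $B_{r_2}$, the function $Q+t\chi$ is convex for $0\le t\le1$, and $Q+\chi=\theta$ in $B_{r_1}$. Two integrations by parts give
$$
\int\psi\,\big[\sigma_m(\nabla^2(Q+\chi))-\sigma_m(\nabla^2Q)\big]
=\int_0^1\!\!\int\chi\,\tr\big(T_{m-1}(\nabla^2(Q+t\chi))\nabla^2\psi\big)\,dx\,dt .
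$$
The right side is nonnegative by (\ref{newton}), since $P_k\ge0$ implies $P_{k+1}\ge0$. As $\psi\le0$, this proves (\ref{first}).

Now let $\zeta\ge0$ be a cutoff function supported in $B_{r_1}$ and equal to $1$ on $B_r$. By (\ref{newton}),
\begin{align*}
\int\zeta P_k(\nabla^2\psi)\,\sigma_m(\nabla^2\theta)&\le\int\zeta\,\tr(T_m(\nabla^2\theta)\nabla^2\psi)\\
&=\int\psi\,\tr(T_m(\nabla^2\theta)\nabla^2\zeta)\le C\int_{B_{r_1}}|\psi|\,\sigma_m(\nabla^2\theta).
\end{align*}
Together with (\ref{first}), this proves the lemma.
\done

\pf{Lemma \ref{perron}}
Both families are closed under maxima and contain $a(|x|^2-R^2)$ for large $a$. This gives the first assertions.

Suppose that $\varphi$ touches $u_i$ from below at $x_0\in B$, and that either $x_0\notin K$ and $P_k(\nabla^2\varphi(x_0))>0$, or $i=1$ and $P_k(\nabla^2\varphi(x_0))>k$. Since $\varphi\le0$ near $x_0$ and $x_0$ is not a local maximum of $\varphi$, we have $\varphi(x_0)<0$. After subtracting $|x-x_0|^4$ from $\varphi$, we find a ball $B'\subset\subset B$ about $x_0$, and $\delta>0$, such that
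$$
\varphi+\delta<0\ \mbox{ on }\overline{B'},\qquad\varphi+\delta<u_i\ \mbox{ on }\partial B' .
$$
We take $B'$ so small that the strict inequality for $P_k(\nabla^2\varphi)$ holds on $\overline{B'}$ and, in the first case, $\overline{B'}$ misses $K$. By compactness, some $v\in\cF_i$ exceeds $\varphi+\delta$ on $\partial B'$. The function equal to $\max(v,\varphi+\delta)$ in $B'$, and to $v$ elsewhere, belongs to $\cF_i$ and exceeds $u_i$ at $x_0$. This is impossible.
\done

\section{Maximum principle and strong maximum principle outside a closed set}

\begin{definition}
A set $E$ is $k$-polar if each of its points has a neighborhood $U$ in which there is a $k$-psh function equal to $-\infty$ on $E\cap U$.
\end{definition}

Closed sets of zero Riesz $(k-2)$-capacity, and in particular closed sets of locally finite $\cH^{k-2}$ measure, are $k$-polar \cite[theorem 10.5]{HL}. So the next theorem contains (C).

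Let $E$ be relatively closed in $\Omega$, with empty interior, and let $D$ be a subdomain of $\Omega$. We call $u\in LSC(D\setminus E)$ \underline{admissible} in $D$ if it is bounded below and $P_k(\nabla^2u)\le C$ in $D\setminus E$ for some constant $C$. We extend it to $\bar u\in LSC(D)$ by
$$
\bar u(x)=\liminf_{y\to x,\ y\notin E}u(y),\qquad x\in E\cap D .
$$
We call $F$ \underline{elliptic} if $F$ and its first derivatives in $(s,p,M)$ are continuous and $(\partial F/\partial M_{ij})$ is everywhere positive definite.

\begin{thm}\label{thm3}
Let $2\le k\le n$, and let $E$ be as above. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is $k$-polar.
\item[(ii)] (Removability) For every subdomain $D$ and every $u$ admissible in $D$, the set $E\cap D$ is removable for $\bar u$.
\item[(iii)] (Strong maximum principle) Let $u$ be admissible in a subdomain $D$, let $v\in C^2(D)$, and let $F$ be elliptic. If $u\ge v$ and $F[u]\le F[v]$ in $D\setminus E$, then $\bar u\equiv v$ or $\bar u>v$ in $D$.
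\item[(iv)] (Maximum principle) Let $D\subset\subset\Omega$ be a domain, and let $u\in LSC(\overline D\setminus E)$ be bounded below, with $P_k(\nabla^2u)\le0$ in $D\setminus E$. Then $u\ge\inf_{\partial D\setminus E}u$ in $D\setminus E$.
\end{itemize}
\end{thm}

The equivalence of (i) and (iv) follows the pattern of classical potential theory. The main point is that (i) gives (ii) and (iii) for arbitrary $F$. This depends on a consequence of Lemma \ref{integral}.

\begin{cor}\label{polarnull}
Every $k$-polar set is $k$-null.
\end{cor}

Indeed, let $\psi$ be $k$-psh; locally we may assume $\psi\le0$. Lemma \ref{integral} for $\psi^\epsilon$, and monotone convergence, show that $\psi$ is locally integrable with respect to every $\mu_{n-k}[\theta]$. So the Borel set $\{\psi=-\infty\}$ is $k$-null, and countably many such sets cover a $k$-polar set.

\pf{Theorem \ref{thm3}}
{\it (i) implies (ii).} By Corollary \ref{polarnull}, Theorem \ref{thm1} and Remark \ref{rem1}, it suffices to prove that $P_k(\nabla^2\bar u)\le C$ at each $x_0\in E\cap D$. Let $\varphi$ touch $\bar u$ from below at $x_0$. We may assume that $w=\bar u-\varphi>0$ on $\overline B\setminus\{x_0\}$, where $B$ is an arbitrarily small ball about $x_0$. Fix $\eta>0$ with $w\ge\eta$ on $\partial B$. Let $\psi\le0$ be $k$-psh near $\overline B$, with $E\cap\overline B\subset Z:=\{\psi=-\infty\}$. The set $Z$ may be larger than $E$.

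We claim that $w(y)<\eta$ for some $y\in B\setminus Z$. Otherwise the inequality $\eta+\varphi-u\le0$ holds in $B\setminus Z$. Now $Z$ is $k$-null, and $u$ is $k$-bounded in the open set $B\setminus E$. By Theorem \ref{thm1}, $w\ge\eta$ at every $x\in B\setminus E$ for which $Ju(x)$ is nonempty. On the other hand, by the definition of $\bar u$, there is $y_1\in B\setminus E$ with $w(y_1)<\eta$. For large $a$, the minimum of $w+a|x-y_1|^2$ over a small closed ball about $y_1$ is attained at an interior point. There $w<\eta$ and $Ju$ is nonempty. This contradiction proves the claim.

Choose $t>0$ with $w(y)-t\psi(y)<\eta$. Since $\psi^\epsilon$ decreases to $-\infty$ on the compact set $E\cap\overline B$, we can choose $\epsilon$ so that $-t\psi^\epsilon\ge\eta$ there. Then $w-t\psi^\epsilon$ is at least $\eta$ on $\partial B$ and on $E\cap\overline B$, and is less than $\eta$ at $y$. So it attains its minimum at some $x\in B\setminus E$, and
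$$
P_k(\nabla^2\varphi(x))\le P_k\big(\nabla^2\varphi(x)+t\nabla^2\psi^\epsilon(x)\big)\le C .
$$
Shrinking $B$, we obtain $P_k(\nabla^2\varphi(x_0))\le C$.

\medskip
{\it (ii) implies (iii).} By (ii), $F[\bar u]\le F[v]$ in $D$, and clearly $\bar u\ge v$. We use theorem 3.1 of \cite{CLN3}: if $G$ is elliptic, $G(x,0,0,0)=0$, and $w\ge0$ is LSC with $G[w]\le0$ in a domain, then $w\equiv0$ or $w>0$. Since $\bar u$ may take the value $\infty$, we apply it to $w=\min(\bar u-v,1)$ and
$$
G(x,s,p,M)=F(x,v+s,\nabla v+p,\nabla^2v+M)-F[v]-s\,\big|F[v+1]-F[v]\big| .
$$
The inequality $G[w]\le0$ is clear where $w<1$. Where $w=1$, it holds because every $(p,M)\in Jw$ has $p=0$ and $M\le0$.

\medskip
{\it (ii) implies (iv).} Let $c<\inf_{\partial D\setminus E}u$. Set $w=\min(u,c)$ in $D\setminus E$, and $w=c$ in the rest of $\Omega\setminus E$. Then $w\equiv c$ near $\partial D\setminus E$, so $w$ is admissible in $\Omega$, with $C=0$. By (ii), $P_k(\nabla^2\bar w)\le0$ in $\Omega$. Since $\bar w=c$ outside $\overline D$, the elementary maximum principle gives $\bar w\ge c$.

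\medskip
{\it Each of (iii), (iv) implies (i).} Take a point of $E$, say $0$, and a ball $B=B_R(0)\subset\subset\Omega$. Let $K=E\cap\overline{B_{R/2}}$ and form $u_2$. We show that $u_2=0$ in $B\setminus E$. Under (iv) this is immediate from Lemma \ref{perron}.

Assume (iii), and suppose that $u_2<0$ somewhere in $B\setminus E$. Let $u=u_2-\epsilon|x|^2$ in $B\setminus E$, with $\epsilon>0$ so small that $m=\inf u<-\epsilon R^2$. Since $u\to-\epsilon R^2$ at $\partial B$, the function $\bar u$ is not constant and attains its minimum $m$ in $B$. In $B\setminus E$ we have $P_k(\nabla^2u)\le-2k\epsilon$, and hence $\lambda_1(\nabla^2u)\le-2\epsilon$. Therefore the elliptic operator
$$
F(M)=n-\tr e^{-nM/\epsilon}
$$
satisfies $F[u]\le0=F[m]$ there. This contradicts (iii), with $v\equiv m$.

Now fix $x_1\in B\setminus E$, and choose $v_j\in\cF_2$ with $v_j(x_1)>-2^{-j}$. Then $\sum_jv_j$ is $k$-psh in $B$ and equals $-\infty$ on $K$.
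\done

\section{The Hausdorff dimension of polar sets}

For a continuous increasing $h$ with $h(0)=0$, let $\cH^h$ be the Hausdorff measure defined by the sums $\sum h(r_i)$ over coverings by balls of radii $r_i$.

\begin{thm}\label{thm4}
Let $2\le k\le n$. If
\begin{equation}\label{gauge}
\int_0^1h(r)^{k/n}\,r^{1-k}\,dr<\infty,
\end{equation}
then $\cH^h(E)=0$ for every $k$-polar set $E\subset\R^n$. In particular, $E$ has Hausdorff dimension at most $n(k-2)/k$. There are compact $k$-polar sets of exactly this dimension.
\end{thm}

\begin{rem}\rm
For $k=n$ this is classical. When $k$ divides $n$, $k$-psh functions are subsolutions of the $(n/k)$-Hessian equation \cite{HL}, and the upper bound can be deduced from Labutin's estimates \cite{La}. The proof below covers all $k$.
\end{rem}

\begin{rem}\rm
Closed sets of dimension less than $k-2$ are $k$-polar, and this threshold is sharp too. Let $K$ be a compact subset of a $k$-plane $W$, of dimension $k-2$ and of positive capacity in $W$ (Newtonian, or logarithmic if $k=2$). Let $U$ be its equilibrium potential in $W$. The function equal to $-U$ on $W$, and to a large constant off $W$, violates (iv) of Theorem \ref{thm3} in a large ball. So between $k-2$ and $n(k-2)/k$, dimension alone does not decide removability.
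\end{rem}

The upper bound follows from two estimates. The first is obtained by testing with solutions of the Monge--Amp\`ere equation. This device is used by Serre \cite{Se}, whose inequality, applied to $(\Delta\psi)I-\nabla^2\psi$, gives the case $k=n-1$.

\begin{lem}\label{Lp}
If $\psi\le0$ is smooth and $k$-psh in $B_4$, then
$$
\|P_k(\nabla^2\psi)\|_{L^{n/k}(B_2)}\le C(n)\|\psi\|_{L^1(B_4)} .
$$
\end{lem}

\pf{Lemma \ref{Lp}}
For $k=n$ this is contained in Lemma \ref{integral}. Let $k<n$, and let $g$ be smooth and positive on $\overline{B_4}$, with integral $1$. By \cite{CNS} there is a smooth convex $\theta$ with $\det\nabla^2\theta=g$ in $B_4$ and $\theta=0$ on $\partial B_4$. Alexandrov's estimate gives $|\theta|\le C(n)$, and Maclaurin's inequality gives $\sigma_{n-k}(\nabla^2\theta)\ge g^{1-k/n}$. By Lemma \ref{integral},
$$
\int_{B_2}P_k(\nabla^2\psi)\,g^{1-k/n}\le C\|\psi\|_{L^1(B_4)} .
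$$
The functions $g^{1-k/n}$ are dense in the nonnegative part of the unit sphere of $L^{n/(n-k)}(B_4)$, so the lemma follows by duality.
\done

Write $\psi_r(x)$ for the average of $\psi$ over $B_r(x)$. If $\psi$ is $k$-psh, so is $\psi_r$. The second estimate recovers $\psi$ from $P_k(\nabla^2\psi_r)$, in place of the full Laplacian.

\begin{lem}\label{pointwise}
There are $\kappa\in(0,1/8]$ and $C$, depending only on $n$, such that if $\psi\le0$ is smooth and $k$-psh near $\overline{B_1(x)}$, then
$$
|\psi(x)|\le C|\psi_1(x)|+C\sum_{j=0}^\infty r_j^2\,P_k(\nabla^2\psi_{r_j}(x)),\qquad r_j=\kappa^j .
$$
\end{lem}

\pf{Lemma \ref{pointwise}}
Take $x=0$, and set
$$
\omega(r)=\sup_{B_r}\psi-\psi_r(0),\qquad e(r)=r^2P_k(\nabla^2\psi_r(0)).
$$
We claim that, for all $\kappa\le1/8$ and $r\le1$, with $C_0=C_0(n)$,
\begin{equation}\label{decay}
\begin{aligned}
\psi_r(0)-\psi_{\kappa r}(0)&\le C_0\big(\omega(r)+\kappa^{-n}e(r)\big),\\
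\omega(\kappa r)&\le C_0\,\kappa\big(\omega(r)+\kappa^{-n}e(r)\big).
\end{aligned}
\end{equation}

By scaling we may take $r=1$. Choose orthogonal coordinates $(y,z)\in\R^k\times\R^{n-k}$ so that $e(1)=\Delta_y\psi_1(0)$. This is the average over $B_1$ of the nonnegative function $\Delta_y\psi$. Hence, with $\epsilon=\kappa^{-n}e(1)$,
$$
0\le\Delta_y\psi_\kappa\le\epsilon\quad\mbox{in }D=\{|y|<1/2,\ |z|<1/2\}.
$$
Let $\xi$ be a unit vector in the $z$-space. The trace of $\nabla^2\psi_\kappa$ is nonnegative on the $k$-plane obtained from the $y$-space by replacing the $i$-th axis with $\xi$. Thus $\partial_{\xi\xi}\psi_\kappa+\Delta_y\psi_\kappa-\partial_{y_iy_i}\psi_\kappa\ge0$. Averaging over $i$ gives $\partial_{\xi\xi}\psi_\kappa\ge-\epsilon$. So $V=\sup_{B_1}\psi-\psi_\kappa$ satisfies
$$
V\ge0,\quad|\Delta_yV|\le\epsilon,\quad\nabla_z^2V\le\epsilon I\quad\mbox{in }D,\qquad\int_DV\le|B_1|\,\omega(1).
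$$

For fixed $y$, the function $V+\epsilon(1/4-|z|^2)/2$ is nonnegative and concave in $z$, so it is bounded by a constant times its average in $z$. Integrating in $y$, we get
$$
\int_{|y|<1/2}V(y,z)\,dy\le C(\omega(1)+\epsilon)\quad\mbox{for every }|z|<1/2 .
$$
Interior estimates for Poisson's equation in $y$ now bound $V+|\nabla_yV|$ by $C(\omega(1)+\epsilon)$ for $|y|\le1/4$, $|z|<1/2$. Concavity then gives the same bound for $|\nabla_zV|$ in $B_{1/4}$. (If $k=n$ there is no variable $z$.) Now (\ref{decay}) follows, because $\psi_1(0)-\psi_\kappa(0)\le V(0)$, and because $\psi\le\psi_\kappa$ implies $\omega(\kappa)\le\kappa\sup_{B_\kappa}|\nabla V|$.

Fix $\kappa$ with $C_0\kappa\le1/2$. The second inequality in (\ref{decay}) gives
$$
\sum_j\omega(r_j)\le2\omega(1)+C\sum_je(r_j),
$$
and $\omega(1)\le|\psi_1(0)|$. Summing the first inequality in (\ref{decay}) over $r=r_j$ proves the lemma.
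\done

\pf{Theorem \ref{thm4}}
Suppose that $\cH^h(E)>0$. Then the Borel set $\{\psi=-\infty\}$ has positive $\cH^h$ measure for some $k$-psh function $\psi$. By Frostman's lemma \cite[\S II]{Ca}, it carries a probability measure $\nu$ with $\nu(B_r(x))\le Ch(r)$ for all $x$ and $r\le1$. After localizing and dilating, we may assume that $\psi\le0$ in $B_7$ and that $\nu$ is supported in $B_1$. We shall reach a contradiction by proving that
\begin{equation}\label{trace}
\int|\psi|\,d\nu\le C\|\psi\|_{L^1(B_6)}\Big(1+\sum_jr_j^{2-k}h(r_j)^{k/n}\Big).
\end{equation}
The sum is finite by (\ref{gauge}). By monotone convergence, it is enough to prove (\ref{trace}) for smooth $\psi$.

Let $r\le1$ and $\nu_r(x)=\nu(B_r(x))/|B_r|$. This function is supported in $B_2$, has integral $1$, and is at most $Ch(r)r^{-n}$. So its norm in $L^{n/(n-k)}$ is at most $C(h(r)r^{-n})^{k/n}$. Since $\Delta_W\psi\ge0$ for every $k$-dimensional $W$,
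$$
P_k(\nabla^2\psi_r(x))\le2^nP_k(\nabla^2\psi_{2r}(x'))\quad\mbox{whenever }|x-x'|<r .
$$
Averaging in $x'$, and using H\"older's inequality and Lemma \ref{Lp} for $\psi_{2r}$, we obtain
$$
\int P_k(\nabla^2\psi_r)\,d\nu\le2^n\int_{B_2}P_k(\nabla^2\psi_{2r})\,\nu_r\,dx\le C\,r^{-k}h(r)^{k/n}\|\psi\|_{L^1(B_6)} .
$$
With Lemma \ref{pointwise}, this gives (\ref{trace}). The bound on the dimension follows by taking $h(r)=r^d$ with $d>n(k-2)/k$.

It remains to attain the bound. For $k=2$ a point will do, since $\log|x|$ is $2$-psh. Let $k\ge3$. Then $-|x|^{2-k}$ is $k$-psh, being the decreasing limit of the $k$-psh functions $-(|x|^2+\epsilon)^{1-k/2}$. Let $0\le\chi\le1$ be smooth, supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Set
$$
G(x)=-\chi(x)|x|^{2-k},\qquad G_s(x)=s^2\sum_{a\in\mathbb Z^n}G(x/s-a),\quad0<s\le1 .
$$
The $G_s$ are nonpositive and uniformly bounded in $L^1_{loc}$, and $G_s+C_1|x|^2$ is $k$-psh for some $C_1$ independent of $s$. For $j\ge2$ put
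$$
s_j=2^{-(j+2)!},\qquad\rho_j=2^{-j}s_j^{k/(k-2)} .
$$
Then $\psi=C_1|x|^2+\sum_{j\ge2}2^{-j}G_{s_j}$ is $k$-psh in $\R^n$. Let
$$
A=\{t\in[0,1]\ :\ \dist(t,s_j\mathbb Z)\le\rho_j\ \mbox{ for all }j\ge2\}.
$$
For $x\in A^n$ and large $j$,
$$
G_{s_j}(x)\le-s_j^k(\sqrt n\,\rho_j)^{2-k}\le-n^{1-k/2}\,2^j .
$$
So $\psi=-\infty$ on the compact set $A^n$.

The set $A$ is of a classical type. Each interval of length $2\rho_{j-1}$ in its construction contains at least $m_j=\lfloor\rho_{j-1}/s_j\rfloor$ intervals of the next stage, separated by gaps of length at least $s_j/2$. The standard lower bound for such sets \cite[example 4.6]{Fa} gives
$$
\dim A\ge\liminf_{j\to\infty}\frac{\log m_{j-1}}{-\log(m_js_j/2)}=\frac{k-2}{k} .
$$
Hence $\dim A^n\ge n\dim A\ge n(k-2)/k$, and equality holds by the first part of the theorem.
\done

\begin{thebibliography}{99}
\bibitem{AGV} M.E. Amendola, G. Galise and A. Vitolo, Riesz capacity, maximum principle, and removable sets of fully nonlinear second-order elliptic operators, Differential Integral Equations 26 (2013), 845--866.
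\bibitem{CLN1} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. I, J. Fixed Point Theory Appl. 5 (2009), 353--395.
\bibitem{CLN3} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. III: viscosity solutions, including parabolic operators, Comm. Pure Appl. Math. 66 (2013), 109--143; arXiv:1101.2833.
\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation, Comm. Pure Appl. Math. 37 (1984), 369--402.
\bibitem{Ca} L. Carleson, Selected problems on exceptional sets, Van Nostrand, Princeton, 1967.
\bibitem{Ch} S.S. Chern, H.I. Levine and L. Nirenberg, Intrinsic norms on a complex manifold, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.
\bibitem{CH} A. Colesanti and D. Hug, Steiner type formulae and weighted measures of singularities for semi-convex functions, Trans. Amer. Math. Soc. 352 (2000), 3239--3263.
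\bibitem{DD} S. Dinew and \.Z. Dinew, On a problem of Chirka, arXiv:2102.01591.
\bibitem{Fa} K. Falconer, Fractal geometry, 2nd edition, Wiley, 2003.
\bibitem{GV} G. Galise and A. Vitolo, Removable singularities for degenerate elliptic Pucci operators, arXiv:1609.05810.
\bibitem{HL} F.R. Harvey and H.B. Lawson, Jr., Removable singularities for nonlinear subequations, Indiana Univ. Math. J. 63 (2014), 1525--1552; arXiv:1303.0437.
\bibitem{Je} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, Arch. Rational Mech. Anal. 101 (1988), 1--27.
\bibitem{La} D. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, Duke Math. J. 111 (2002), 1--49.
\bibitem{Mc} R.J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.
\bibitem{Re} R.C. Reilly, On the Hessian of a function and the curvatures of its graph, Michigan Math. J. 20 (1973), 373--383.
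\bibitem{Sa} M. Santilli, The spherical image of singular varieties of bounded mean curvature, arXiv:1903.10379.
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{TW} N.S. Trudinger and X.-J. Wang, Hessian measures I, Topol. Methods Nonlinear Anal. 10 (1997), 225--239.
\end{thebibliography}
\end{document}
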